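\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}

\title[Symmetric multiple zeta values and depth]{Symmetric multiple zeta values of depth $d+1$ span\\ almost all multiple zeta values of depth $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Zbar}{\overline{\mathcal{Z}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\zS}{\zeta_{\mathcal{S}}}
\newcommand{\ZS}{Z_{\mathcal{S}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\begin{abstract}
The Kaneko--Zagier conjecture predicts that, modulo $\zeta(2)$, the multiple zeta values of weight $k$ and depth at most $d$ are spanned by the symmetric multiple zeta values of depth at most $d+1$. Using a relation of Drinfeld and an explicit differential operator, we prove this to leading order in every depth: the symmetric values span a subspace of codimension $O(k^{d-2})$. For motivic multiple zeta values, the proportion of the dimension that they span tends to $1$ as $k\to\infty$.
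\end{abstract}
\maketitle

\section{Introduction}
Let $\bk=(k_1,\ldots,k_r)$ be an \emph{index}, that is, a tuple of positive integers. Its \emph{weight} is $|\bk|=k_1+\cdots+k_r$ and its \emph{depth} is $r$. Let
\[\zeta(\bk)=\sum_{0<n_1<\cdots<n_r}n_1^{-k_1}\cdots n_r^{-k_r}\]
be the associated multiple zeta value, shuffle-regularized with $\zeta(1)=0$ when $k_r=1$. Let $\cZ_k$ be the $\Q$-span of the values of weight $k$, and set $\Zbar_k=\cZ_k/\zeta(2)\cZ_{k-2}$. The \emph{symmetric multiple zeta value} of an index of weight $k$ is
\begin{equation}\label{eq:def}
\zS(\bk)=\sum_{i=0}^r(-1)^{k_{i+1}+\cdots+k_r}\,\zeta(k_1,\ldots,k_i)\,\zeta(k_r,\ldots,k_{i+1})\in\Zbar_k.
\end{equation}
The space $\Zbar_k$ thus carries two filtrations. We write $D_d\Zbar_k$ for the span of the $\zeta(\bk)$ of depth at most $d$, and $S_d\Zbar_k$ for the span of the $\zS(\bk)$ of depth at most $d+1$.

Kaneko--Zagier \cite{KZ} conjectured that sending each finite multiple zeta value to the symmetric value with the same index is an isomorphism onto the algebra of multiple zeta values modulo $\zeta(2)$, and that it carries the span of the finite values of depth at most $d+1$ onto the span of the ordinary values of depth at most $d$ (see \cite[\S1.1]{Se} for this formulation). The first assertion follows from the standard linear independence conjectures \cite[Theorem~E]{Se}. Given the first assertion, the second is the equality
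\begin{equation}\label{eq:conj}
S_d\Zbar_k=D_d\Zbar_k\qquad\text{for all $k$ and $d$}.
\end{equation}
Yasuda \cite{Ya} proved that the $\zS(\bk)$ span $\Zbar_k$ if their depth is not restricted. Products are a basic obstacle to \eqref{eq:conj}. The product of two symmetric values of depths $d_1+1$ and $d_2+1$ lies in $D_{d_1+d_2}$, but the harmonic product expresses it by symmetric values of depth up to $d_1+d_2+2$, which is one too many. We prove that \eqref{eq:conj} nevertheless holds to leading order in $k$, for every $d$.

Let $\cA_k$ be the motivic version of $\Zbar_k$, with $D_d$ and $S_d$ defined in the same way. Call an index $(k_1,\ldots,k_r)$ \emph{exceptional} if $k_{r+1-i}\leq i(i+1)/2$ for some $1\leq i\leq r$.

\begin{theorem}\label{theorem:main}
Let $k\geq 2$ and $d\geq 1$, and let $V$ be $\Zbar_k$ or $\cA_k$. Then $S_dV\subset D_dV$, and $D_dV/S_dV$ is spanned by the $\zeta(\bk)$ with $\bk$ exceptional of depth at most $d$. In particular,
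\begin{equation}\label{eq:bound}
\dim D_dV/S_dV\ \leq\ \sum_{r=2}^d\binom{r+2}{3}\binom{k-2}{r-2}.
\end{equation}
Moreover, for each fixed $d\geq 2$ we have
\begin{equation}\label{eq:ratio}
\frac{\dim S_d\cA_k}{\dim D_d\cA_k}=1-O\Big(\frac1k\Big)\qquad\text{as $k\to\infty$}.
\end{equation}
\end{theorem}

Theorem~\ref{theorem:main} falls short of \eqref{eq:conj} itself, since we do not eliminate the exceptional indices. The statement \eqref{eq:ratio} is motivic because it needs a lower bound on the denominator. For real numbers that bound is a transcendence problem.

A second proof of Yasuda's theorem, with an explicit spanning set, is given by Seki \cite{Se}, who leaves the depth filtration aside. Symmetric and finite values of depth at most four are studied by Hara--Sakugawa--Tasaka \cite{HST} and Bachmann--Risan \cite{BR}. We know of no earlier result that attains the conjectured depth $d+1$ for general $d$ without discarding products. Our proof uses the description of symmetric values as coefficients of $\Phi^{-1}b\Phi$, where $\Phi$ is the associator; see Jarossay \cite{Ja}. The inclusion $S_d\subset D_d$ is implicit in \cite{KZ}, and the formula \eqref{eq:key} below is closely related to Hirose's explicit parity theorem \cite{Hi}. The main point is that each product in this formula is a polynomial of bounded degree along a direction of its own. We can therefore remove the products by differentiation, as in Abel's method for functional equations.

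\section{Background}
This section fixes notation and states the results that we quote. See Brown \cite{Br1,Br2} for motivic multiple zeta values and their depth filtration.

\para{Motivic multiple zeta values} Let $\cH$ be the algebra of motivic multiple zeta values $\zeta^{\mathfrak m}(\bk)$, and let $\cA=\cH/\zeta^{\mathfrak m}(2)\cH$. It is graded by weight, $\cA=\bigoplus_k\cA_k$. From now on $\zeta(\bk)$ denotes the class of $\zeta^{\mathfrak m}(\bk)$ in $\cA$, and $\zS(\bk)\in\cA$ is defined by \eqref{eq:def}. The period map induces a surjection $\cA_k\to\Zbar_k$ taking these elements to their real counterparts. We set $D_d=\bigoplus_kD_d\cA_k$, so $D_0=\Q$, and we set $D_{-1}=0$. We say that a power series \emph{lies in} $D_d$ if all of its coefficients do, and we read congruences modulo $D_d$ coefficientwise. Define
\[Z(t_1,\ldots,t_r)=\sum_{\bk}\zeta(\bk)\,t_1^{k_1-1}\cdots t_r^{k_r-1},\qquad
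\ZS(t_1,\ldots,t_r)=\sum_{\bk}\zS(\bk)\,t_1^{k_1-1}\cdots t_r^{k_r-1},\]
where the sums are over all indices of depth $r$.

\para{Noncommutative series} For $F\in\cA\langle\!\langle a,b\rangle\!\rangle$ and a word $w$, let $[w]F$ be the coefficient of $w$ in $F$. We encode the part of $F$ of degree $r$ in $b$ by the commutative series
\[F(x_0,\ldots,x_r)=\sum_{n_0,\ldots,n_r\geq0}\big([a^{n_0}ba^{n_1}b\cdots ba^{n_r}]F\big)\,x_0^{n_0}\cdots x_r^{n_r}.\]
Multiplication becomes
\begin{equation}\label{eq:product}
(FG)(x_0,\ldots,x_r)=\sum_{j=0}^rF(x_0,\ldots,x_j)\,G(x_j,\ldots,x_r).
\end{equation}
Suppose that $F$ is group-like for the coproduct making $a$ and $b$ primitive. The derivation $a\mapsto1$, $b\mapsto0$ then sends $F$ to $([a]F)\cdot F$. In the encoding above this derivation is $\partial/\partial x_0+\cdots+\partial/\partial x_r$. So if $[a]F=0$, each $F(x_0,\ldots,x_r)$ is \emph{translation invariant}: it depends only on the differences of its variables.

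\para{The associator} Let $\Phi\in\cA\langle\!\langle a,b\rangle\!\rangle$ be the motivic Drinfeld associator modulo $\zeta^{\mathfrak m}(2)$. It is the group-like series with $[a]\Phi=[b]\Phi=0$ and
\[[a^{k_r-1}b\cdots a^{k_1-1}b]\Phi=(-1)^r\zeta(k_1,\ldots,k_r).\]
Set $\Psi=\Phi^{-1}$. By the antipode formula, $[w]\Psi$ is $(-1)^{\mathrm{length}(w)}$ times the coefficient in $\Phi$ of the reverse of $w$. Hence
\begin{equation}\label{eq:PhiZ}
\Phi(t_1,\ldots,t_r,0)=(-1)^rZ(t_r,\ldots,t_1),\qquad \Psi(0,t_1,\ldots,t_r)=Z(-t_1,\ldots,-t_r).
\end{equation}
The series $\Phi(x_0,\ldots,x_r)$ and $\Psi(x_0,\ldots,x_r)$ are translation invariant, so they lie in $D_r$. For $r=0$ both equal $1$. Since $\Phi$ is group-like, its coefficients multiply by the shuffle product, and so $D_iD_j\subset D_{i+j}$.

Set $B=\Psi b\Phi$. By \eqref{eq:product},
\begin{equation}\label{eq:B}
B(x_0,\ldots,x_r)=\sum_{p=1}^r\Psi(x_0,\ldots,x_{p-1})\,\Phi(x_p,\ldots,x_r).
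\end{equation}
Thus $B(x_0)=0$ and $B(x_0,x_1)=1$, and $B(x_0,\ldots,x_r)$ lies in $D_{r-1}$. Comparing \eqref{eq:PhiZ} and \eqref{eq:B} with \eqref{eq:def} gives
\begin{equation}\label{eq:BS}
B(0,t_1,\ldots,t_r,0)=\ZS(-t_1,\ldots,-t_r).
\end{equation}

\para{Three known results} We use the following facts about $\cA$. A hat marks an omitted variable.

\begin{theorem}[{\cite{Dr,IKZ,Br2}}]\label{theorem:known}\leavevmode
\begin{enumerate}[(i)]
\item Let $X$ be the series obtained from $\Phi$ by substituting $-a-b$ for $b$. Then
\[X(a+B)=(a+b)X.\]
\item If $k,d\geq1$ and $k\not\equiv d\pmod 2$, then $D_d\cA_k=D_{d-1}\cA_k$.
\item For each odd $m\geq3$ there is a linear map $\delta_m\colon\cA\to\cA$ lowering the weight by $m$ such that, for all $r\geq1$, we have $\delta_m(D_r)\subset D_{r-1}$ and, modulo $D_{r-2}$,
\begin{align*}
\delta_mZ(t_1,\ldots,t_r)\equiv{}&t_1^{m-1}Z(t_2,\ldots,t_r)\\
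&+\sum_{i=2}^r(t_i-t_{i-1})^{m-1}\big(Z(t_1,\ldots,\widehat{t_i},\ldots,t_r)-Z(t_1,\ldots,\widehat{t_{i-1}},\ldots,t_r)\big).
\end{align*}
\end{enumerate}
\end{theorem}

\noindent
Motivic multiple zeta values satisfy the associator relations \cite[Theorem~25.9.2.1]{An}. By \cite[Proposition~5.7]{Dr}, the series $\Phi$ is therefore a point of Drinfeld's group $\mathrm{GRT}_1$, and (i) is one of the equations defining this group \cite[(5.14)]{Dr}. Part (ii) is the parity theorem, a consequence of the regularized double shuffle relations \cite{IKZ}; its motivic form is discussed in \cite[\S2.2]{MT}. Part (iii) is the depth-graded action of the zeta elements \cite[\S6]{Br2}, which is written out coefficientwise in \cite[\S2.4]{MT}.

\section{Proof of Theorem~\ref{theorem:main}}
The surjection $\cA_k\to\Zbar_k$ maps $D_d\cA_k$ onto $D_d\Zbar_k$ and $S_d\cA_k$ onto $S_d\Zbar_k$, so we may take $V=\cA_k$.

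\para{A formula for symmetric values} We have $X(x_0)=1$, since setting $b=0$ in $X$ gives a group-like series in $a$ alone with no linear term. By \eqref{eq:product}, Theorem~\ref{theorem:known}(i) says that for $r\geq1$,
\[(x_r-x_0)X(x_0,\ldots,x_r)=X(x_1,\ldots,x_r)-\sum_{j=0}^{r-1}X(x_0,\ldots,x_j)\,B(x_j,\ldots,x_r).\]
Multiplication by $x_r-x_0$ is injective on power series with coefficients in any vector space. The case $r=1$ thus gives $X(x_0,x_1)=0$. For $r\geq2$ we obtain
\begin{equation}\label{eq:rec}
B(x_0,\ldots,x_r)+(x_r-x_0)X(x_0,\ldots,x_r)=X(x_1,\ldots,x_r)-\sum_{j=2}^{r-1}X(x_0,\ldots,x_j)\,B(x_j,\ldots,x_r).
\end{equation}
By induction on $r\geq 1$, the series $X(x_0,\ldots,x_r)$ lies in $D_{r-1}$. Indeed, if this holds below $r$, then the right side of \eqref{eq:rec} lies in $D_{r-2}$, while $B(x_0,\ldots,x_r)$ lies in $D_{r-1}$. The same argument shows that for $r\geq2$,
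\begin{equation}\label{eq:XB}
(x_0-x_r)X(x_0,\ldots,x_r)\equiv B(x_0,\ldots,x_r)\pmod{D_{r-2}}.
\end{equation}

Now evaluate \eqref{eq:rec} at $(x_0,\ldots,x_r)=(0,t_1,\ldots,t_n,0)$, where $n\geq1$. By \eqref{eq:BS},
\begin{equation}\label{eq:S}
\ZS(-t_1,\ldots,-t_n)=X(t_1,\ldots,t_n,0)-\sum_{j=2}^nX(0,t_1,\ldots,t_j)\,B(t_j,\ldots,t_n,0).
\end{equation}
The right side lies in $D_{n-1}$. This proves that $S_d\cA_k\subset D_d\cA_k$.

From now on let $n=d+1\geq2$. Multiply \eqref{eq:S} by $t_1\cdots t_n$, and apply \eqref{eq:XB} to $t_1X(t_1,\ldots,t_n,0)$ and to each $-t_jX(0,t_1,\ldots,t_j)$. In the first case the error lies in $D_{n-2}$. In the second it lies in $D_{j-2}$, and it is multiplied by $B(t_j,\ldots,t_n,0)$, which lies in $D_{n-j}$. All errors thus lie in $D_{n-2}=D_{d-1}$. Since $B(0,t_1)=1$, the result is
\begin{equation}\label{eq:key}
t_1\cdots t_n\,\ZS(-t_1,\ldots,-t_n)\equiv\sum_{j=1}^nB(0,t_1,\ldots,t_j)\,B(t_j,\ldots,t_n,0)\prod_{i\neq j}t_i\pmod{D_{d-1}}.
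\end{equation}

\para{Removing the products} Expand both factors $B$ in \eqref{eq:key} by \eqref{eq:B}. The right side becomes $\sum_{1\leq p\leq q\leq n}U_{p,q}T_{p,q}$, where
\begin{align*}
U_{p,q}&=\Psi(0,t_1,\ldots,t_{p-1})\,\Phi(t_{q+1},\ldots,t_n,0)\prod_{i<p\text{ or }i>q}t_i,\\
T_{p,q}&=\sum_{j=p}^q\Phi(t_p,\ldots,t_j)\,\Psi(t_j,\ldots,t_q)\prod_{\substack{p\leq i\leq q\\ i\neq j}}t_i.
\end{align*}
Write $\partial_i=\partial/\partial t_i$ and $\partial_{p,q}=\partial_p+\cdots+\partial_q$. The series $U_{p,q}$ does not involve $t_p,\ldots,t_q$, so $\partial_{p,q}U_{p,q}=0$. As $T_{p,p}=1$, the term $U_{p,p}T_{p,p}$ is killed by $\partial_p$. Suppose next that $p<q$. By translation invariance, $\partial_{p,q}$ kills $\Phi(t_p,\ldots,t_j)$ and $\Psi(t_j,\ldots,t_q)$. The remaining factor in each summand of $T_{p,q}$ is a product of $q-p$ of the variables $t_p,\ldots,t_q$. Hence
\[\partial_{p,q}^{\,q-p}\,T_{p,q}=(q-p)!\sum_{j=p}^q\Phi(t_p,\ldots,t_j)\,\Psi(t_j,\ldots,t_q)=0,\]
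where the last equality is \eqref{eq:product} applied to $\Phi\Psi=1$. So $U_{p,q}T_{p,q}$ is killed by $\partial_{p,q}^{\,q-p}$.

All of these operators commute, so their product
\[L=\prod_{p=1}^{n-1}\partial_p\prod_{1\leq p<q\leq n}\partial_{p,q}^{\,q-p}\]
kills every term with $(p,q)\neq(n,n)$. By \eqref{eq:PhiZ}, the remaining term is
\[U_{n,n}T_{n,n}=t_1\cdots t_d\,Z(-t_1,\ldots,-t_d).\]
Take the part of \eqref{eq:key} of total degree $k$ and apply $L$. The coefficients on the left lie in $S_d\cA_k$. We conclude that the polynomial
\[P=\sum_{|\bk|=k}\zeta(k_1,\ldots,k_d)\,t_1^{k_1}\cdots t_d^{k_d}\]
satisfies
\begin{equation}\label{eq:LP}
L_0P\equiv0\pmod{S_d\cA_k+D_{d-1}\cA_k},
\end{equation}
where $L_0$ is obtained from $L$ by setting $\partial_n=0$. For example, $L_0=\partial_1\partial_2^2(\partial_1+\partial_2)^3$ when $d=2$.

\para{Reduction to exceptional indices} Write $L_0=\sum_{\bn}c_{\bn}\,\partial_1^{n_1}\cdots\partial_d^{n_d}$. This operator is homogeneous and divisible by $\partial_1\cdots\partial_d$. Order $d$-tuples lexicographically. The largest tuple $\bm$ occurring in $L_0$ is found by choosing $\partial_p$ from each factor $\partial_{p,q}$. Thus $c_{\bm}=1$ and
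\[m_p=1+\sum_{q=p+1}^{d+1}(q-p)=1+\frac{i(i+1)}{2},\qquad\text{where }i=d+1-p.\]
An index $\bk$ of depth $d$ is therefore non-exceptional exactly when $k_p\geq m_p$ for all $p$. For such an index of weight $k$, the coefficient of $t_1^{k_1-m_1}\cdots t_d^{k_d-m_d}$ in \eqref{eq:LP} gives
\[\sum_{\bn}c_{\bn}\Big(\prod_{p=1}^d\frac{(k_p-m_p+n_p)!}{(k_p-m_p)!}\Big)\,\zeta(\bk-\bm+\bn)\in S_d\cA_k+D_{d-1}\cA_k.\]
The term $\bn=\bm$ is a nonzero multiple of $\zeta(\bk)$. Every other term involves an index of weight $k$ and depth $d$ that is smaller than $\bk$. By induction along the lexicographic order, $D_d\cA_k$ is spanned by $S_d\cA_k$, by $D_{d-1}\cA_k$, and by the values at exceptional indices of depth $d$. Since $S_{d-1}\cA_k\subset S_d\cA_k$ and $D_0\cA_k=0$, induction on $d$ proves the spanning statement in Theorem~\ref{theorem:main}.

There is no exceptional index of depth $1$ and weight $k\geq2$. In depth $r\geq2$, there are $\sum_{i=1}^ri(i+1)/2=\binom{r+2}{3}$ choices for the position and value of a small entry, and then at most $\binom{k-2}{r-2}$ choices for the other entries. This proves \eqref{eq:bound}.

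\para{A lower bound} Set $w(k,r)=\dim D_r\cA_k/D_{r-1}\cA_k$. We claim that for each $r\geq1$ there is a constant $\epsilon_r>0$ with
\begin{equation}\label{eq:lower}
w(k,r)\geq\epsilon_rk^{r-1}\qquad\text{for all large }k\equiv r\pmod2.
\end{equation}
For $r=1$ this holds because $\delta_k\zeta(k)=1$ for odd $k\geq3$, by Theorem~\ref{theorem:known}(iii).

Let $W_{k,r}\subset\Q[t_1,\ldots,t_r]$ be the space of polynomials obtained by applying a linear functional on $D_r\cA_k/D_{r-1}\cA_k$ to the degree $k-r$ part of $Z(t_1,\ldots,t_r)$. The polynomial determines the functional, so $\dim W_{k,r}=w(k,r)$. Let $r\geq2$ and $k\geq4$. For each odd $m>k/2$, precomposition with $\delta_m$ defines a linear map $W_{k-m,r-1}\to W_{k,r}$. We show that the sum of these maps is injective. Use the coordinates $y_1=t_1$ and $y_i=t_i-t_{i-1}$ for $i\geq2$. By Theorem~\ref{theorem:known}(iii), the image of a family $(g_m)$ has the form $h_1+\cdots+h_r$, where
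\[h_1=\sum_mt_1^{m-1}g_m(t_2,\ldots,t_r)\]
and each $h_i$ is a sum of multiples of the powers $y_i^{m-1}$. These polynomials have total degree $k-r$, and $m-1>(k-r)/2$. So no monomial in $y_1,\ldots,y_r$ occurs in two different $h_i$. If their sum is zero, then $h_1=0$, and hence every $g_m=0$. This shows that
\[w(k,r)\geq\sum_{\substack{l<k/2\\ k-l\text{ odd}}}w(l,r-1),\]
and \eqref{eq:lower} follows by induction on $r$.

For $k\equiv d\pmod 2$ and any $d\geq1$, the estimate \eqref{eq:ratio} follows from \eqref{eq:bound} and \eqref{eq:lower}. For $k\not\equiv d\pmod2$ and $d\geq2$, Theorem~\ref{theorem:known}(ii) gives $S_{d-1}\cA_k\subset S_d\cA_k\subset D_d\cA_k=D_{d-1}\cA_k$, so \eqref{eq:ratio} follows from the case $d-1$. This completes the proof.

\end{document}
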